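\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sz}{\operatorname{sz}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\aug}{\mathfrak{a}}
\numberwithin{equation}{section}

\begin{document}
\title{The existence of additive Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A design is additive if its points can be taken to be distinct elements of a finite abelian group in such a way that every block has sum zero. For each block size, the orders of the additive Steiner 2-designs in the literature form a set of density zero. We prove that for every $k\geq8$ an additive $S(2,k,v)$ exists for all sufficiently large admissible $v$. More generally, for all $t\geq2$ and $k\geq3t+2$ we determine the large $v$ for which there is an additive $S(t,k,v)$: besides the usual divisibility conditions, an explicit list of congruences must hold for at least one prime. If the prime is fixed in advance, $k\geq2t+2$ is enough, whereas the characterization is false for $k<2t$. We also answer two questions of Buratti and Naki\'c on strictly additive designs.
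\end{abstract}

\section{Introduction}

A {\it Steiner $t$-design} $S(t,k,v)$ consists of a set $V$ of $v$ {\it points} and a set of $k$-subsets of $V$, its {\it blocks}, covering every $t$-subset of $V$ once. We always assume $2\leq t<k<v$. The number of blocks through $i$ given points is
$$\lambda_i=\prod_{j=i}^{t-1}\frac{v-j}{k-j}\qquad(0\leq i\leq t),$$
and $v$ is {\it admissible} if all these numbers are integers. Given $t$ and $k$, every large admissible $v$ is the order of an $S(t,k,v)$. This is due to Wilson \cite{W2} for $t=2$ and to Keevash \cite{K1} in general.

Following Caggegi, Falcone and Pavone \cite{CFP}, a design is {\it additive} under a finite abelian group $G$ if $V$ can be identified with a subset of $G$ so that all blocks are zero-sum. It is {\it strictly additive} \cite{BN} if one can take $V=G$. We call it {\it $p$-additive} if $G$ can be taken to be an elementary abelian $p$-group; this means that its dual code over $\F_p$ separates the points.

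Additive Steiner designs have so far appeared to be rare. For $t=2$ the known examples are the following (see the summary in \cite{BGMNW}).
\begin{itemize}
\item[C1.] The point-line designs of $AG(n,q)$ and $PG(n,q)$, and the projective planes \cite{CFP,BN2}.
\item[C2.] The $q$-analogs of Steiner 2-designs, which are additive by \cite{BN2} and exist by \cite{BEOVW,KSS}.
\item[C3.] A few designs with $k=4$ and $v\in\{52,121,124\}$ \cite{BMN,BGMNW}.
\item[C4.] The super-regular designs of Buratti and Naki\'c \cite{BN}. Here $k$ is neither singly even nor of the form $2^n3\geq12$, and $v/k$ is a suitable power of a prime factor of $k$.
\end{itemize}
For each $k$ these orders have density zero. For $k=3$ this is the truth, since the only additive Steiner triple systems come from $AG(n,3)$ and $PG(n,2)$ \cite{CFP}. For $t\geq3$ there are classical examples, such as the planes of $AG(n,2)$ and the Witt design $S(5,8,24)$, but we know of no earlier infinite family with $t\geq4$.

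We show that, once $k$ is moderately large compared with $t$, the only obstructions at large orders are arithmetic. They are described by the following definition.

\begin{defn}\label{good}
For a prime $p$ define polynomials $c_j(\theta)$ by
$$c(\theta,y):=\frac{\theta u}{1+\theta(u-1)}=\sum_{j\geq0}c_j(\theta)y^j,\qquad u=(1+y)^{1/p}.$$
Let $\mu$ be the linear functional with $\mu(\theta^i)=\lambda_i$ for $0\leq i\leq t$. We say that $p$ is {\it good} for an admissible $v$ if $\mu(c_{j_1}\cdots c_{j_i})$ is an integer whenever $i\geq1$ and $(j_1+1)+\dots+(j_i+1)\leq t$.
\end{defn}

We have $c_0=\theta$, $c_1=\theta(1-\theta)/p$ and $c_2=\theta(1-\theta)(1-p-2\theta)/(2p^2)$. So for $t=2$ the good primes are the prime factors of $\lambda_1-1$, and for $t=3$ they are those with
$$\lambda_1\equiv\lambda_2\equiv1\pmod p,\qquad (1-p)(\lambda_1-\lambda_2)\equiv2(\lambda_2-1)\pmod{2p^2}.$$
For any $t$ and $k$, a sufficiently large prime $p$ is good exactly when $p^{t-1}$ divides $v-k$ (Remark \ref{largep}). Here is our main result.

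\begin{thm}\label{main}
Let $t\geq2$, $k\geq3t+2$ and $v\geq v_0(t,k)$. An additive $S(t,k,v)$ exists if and only if $v$ is admissible and has a good prime. In that case a $p$-additive $S(t,k,v)$ exists for every good prime $p$.
\end{thm}

Since $\lambda_1-1$ has a prime factor, we get an additive version of Wilson's theorem.

\begin{cor}\label{t=2}
For every $k\geq8$ there is an additive $S(2,k,v)$ for all sufficiently large admissible $v$.
\end{cor}

The good prime may be as large as a constant multiple of $v$. If it is fixed, we can lower the bound on $k$ almost to the point where the statement becomes false.

\begin{thm}\label{fixedp}
Let $t\geq2$, $k\geq2t+2$, let $p$ be a prime and let $v\geq v_0(t,k,p)$. A $p$-additive $S(t,k,v)$ exists if and only if $v$ is admissible and $p$ is good. If moreover $v$ is a power of $p$, the design can be taken strictly additive.
\end{thm}

\begin{thm}\label{smallk}
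Let $3\leq t<k<2t$. There are infinitely many admissible $v$ for which $2$ is good but no additive $S(t,k,v)$ exists.
\end{thm}

Every $v\equiv k\pmod{k!\,p^{2t}}$ is admissible and has $p$ as a good prime, so additive Steiner $t$-designs exist for every $t$. Theorem \ref{fixedp} also gives an additive $S(2,k,v)$ with $k\in\{6,7\}$ for all admissible $v$ outside a set of density zero, because the proportion of admissible $v$ for which $\lambda_1-1$ has no prime factor below $z$ tends to $0$ as $z$ grows.

Next let $k\geq6$ be singly even, let $p$ be a prime factor of $k$, and let $v$ be a large power of $p$ congruent to $1$ modulo the part of $k(k-1)$ prime to $p$. Then $v$ is admissible and $p$ is good, so there is a strictly additive $S(2,k,v)$. By \cite[Proposition 3.3]{BN} it is not invariant under translations. Thus questions (Q1) and (Q2) of \cite{BN} both have a positive answer.

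The drawback of these results is that the proof is probabilistic and gives no useful value of $v_0$. Its outline (reserve, absorber, fractional decomposition, nibble, cover) is that of Delcourt and Postle \cite{DP} and Keevash \cite{K2}, which builds on \cite{K1,GKLO}. The operations of splitting and eliminating blocks are Keevash's. Correcting a signed design one degree at a time goes back to Graver and Jurkat \cite{GJ} and Wilson \cite{W1}. These works do not apply directly, because the proportion of $k$-sets which are zero-sum is of order $1/v$ or as small as $1/v^2$, and because these $k$-sets generate a different lattice. The new ingredients are the description of this lattice, a way of decomposing its elements with small coefficients uniformly in $p$, and a trade made of zero-sum blocks.

The plan of the paper is as follows. Section 2 proves that a good prime is necessary. Section 3 translates goodness into the language of group rings and proves Theorem \ref{smallk}. In Section 4 we choose the point set. Sections 5 and 6 produce signed decompositions, and Section 7 turns them into true ones. The existence proof is completed in Section 8, and Section 9 collects some open questions.

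\section{Good primes}

We have $c(\theta,y)=\theta+\theta(1-\theta)\sum_{m\geq1}(-\theta)^{m-1}(u-1)^m$. The coefficient $\binom{1/p}{j}$ of $y^j$ in $u$ lies in $p^{-2j}\Z$, and in $p^{-j}\Z$ if $j<p$. Hence, for $j\geq1$, the polynomial $c_j$ has degree at most $j+1$ and vanishes at $0$ and $1$. Also $p^{2j}c_j\in\Z[\theta]$, and $p^jc_j\in\Z[\theta]$ if $j<p$.

\begin{lem}\label{easygood}
Let $v$ be admissible. A prime $p$ is good if $\lambda_i\equiv1\pmod{p^{2t}}$ for $1\leq i\leq t$. It is also good if $p>k$ and $p^{t-1}$ divides $v-k$.
\end{lem}
\begin{proof}
A product $\Pi$ as in Definition \ref{good} has $\Pi(0)=0$, $\Pi(1)\in\{0,1\}$ and $p^{2t}\Pi\in\Z[\theta]$. So in the first case $\mu(\Pi)-\Pi(1)$ is an integer. In the second case the same holds because $p^{t-1}\Pi\in\Z[\theta]$ and $\lambda_i\equiv1\pmod{p^{t-1}}$.
\end{proof}

For a map $f:V\to\Z^n$ put
$$P_f=\prod_{x\in V}\bigl(1+\theta(u^{f(x)}-1)\bigr),\qquad\text{where } u^a=\prod_{l=1}^n(1+y_l)^{a_l/p}.$$
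We call $f$ {\it balanced} if $\sum_{x\in V}f(x)^\alpha\equiv0\pmod{p^N}$ for all multi-indices $\alpha$ with $1\leq|\alpha|\leq t$, where $N=N(t)$ is fixed by the next lemma.

\begin{lem}\label{Pf}
If $N$ is large enough in terms of $t$ and $f$ is balanced, then for $1\leq|\alpha|\leq t$ the coefficient of $y^\alpha$ in $P_f$ lies in $p^{2t}\Z[\theta]$ and has degree at most $|\alpha|$.
\end{lem}
\begin{proof}
The coefficient lies in $\Z[1/p][\theta]$ and has the stated degree. The coefficient of $y^\alpha$ in $\log(1+\theta(u^a-1))$ is a rational polynomial in $\theta$ and $a$ which has degree at most $|\alpha|$ in $a$ and vanishes at $a=0$. The exponent of $p$ in its denominators is bounded in terms of $t$ alone. Summing over $a=f(x)$ and exponentiating gives the assertion.
\end{proof}

\begin{prop}\label{nec}
Suppose that an $S(t,k,v)$ is additive under $G$ and that $V$ generates $G$. Then:
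\begin{itemize}
\item[(i)] the exponent of $G$ divides $k(\lambda_i-1)$ for $1\leq i\leq t$;
\item[(ii)] if $G/pG$ has dimension at least $n_0(t,p)$, then $p$ is good;
\item[(iii)] if a prime $p>p_0(t,k)$ divides $|G|$, then $p^{t-1}$ divides $v-k$.
\end{itemize}
\end{prop}
\begin{proof}
(i). Write $\sigma(I)$ for the sum of $I$ in $G$. Adding the blocks through an $i$-set $I$, with $1\leq i<t$, gives
\begin{equation}\label{sum}
(\lambda_i-\lambda_{i+1})\sigma(I)+\lambda_{i+1}\sigma(V)=0.
\end{equation}
So $\lambda_i-\lambda_{i+1}$ annihilates the difference of any two points. The assertion follows, as $kx=\sum_{x'\in B}(x-x')$ for any point $x$ and any block $B$.

For the other two parts, let $f:V\to\Z^n$ be such that $f(B):=\sum_{x\in B}f(x)$ is divisible by $p$ for every block $B$. Expanding $\prod_{x\in B\setminus I}(1+(u^{f(x)}-1))$ and counting blocks, we get
\begin{equation}\label{gen}
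\sum_{B\supset I}u^{f(B)}\equiv\mu\Bigl(P_f\prod_{x\in I}\frac{\theta u^{f(x)}}{1+\theta(u^{f(x)}-1)}\Bigr)
\end{equation}
modulo terms of degree greater than $t-|I|$ in $y$. The left side has integer coefficients.

(ii). Let $m=\dim G/pG$ and consider the $p^{mt}$ linear maps $\phi:G/pG\to\F_p^t$. For $a\neq0$ let $n_a$ be the number of points sent to $a$. The indicator of $\phi(x)=a$ is a polynomial of degree at most $t(p-1)$ in the entries of $\phi$. Hence $\binom{n_a}{p^j}$ modulo $p$ is a polynomial of degree at most $p^jt(p-1)$. By Lucas' theorem, $p^N$ divides every $n_a$ if these polynomials vanish for all $a\neq0$ and $j<N$, as they do at $\phi=0$.

Warning's second theorem \cite[Chapter 6]{LN} says that polynomials over $\F_p$ in $M$ variables, with degree sum $D$ and with a common zero, have at least $p^{M-D}$ common zeros. Here $D$ is bounded in terms of $t$ and $p$, while at most $p^{t+m(t-1)}$ maps $\phi$ are not onto. So for large $m$ some common zero $\phi$ is onto. After a change of basis, $\phi(V)$ contains the standard basis $\phi(x_1),\dots,\phi(x_t)$.

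The lift $f$ of $\phi$ with values in $\{0,\dots,p-1\}^t$ is balanced. Take $I=\{x_1,\dots,x_i\}$ in (\ref{gen}). By Lemma \ref{Pf}, the coefficient of $y_1^{j_1}\cdots y_i^{j_i}$ on the right differs from $\mu(c_{j_1}\cdots c_{j_i})$ by an integer. Thus $p$ is good.

(iii). Let $f:V\to\Z$ lift a non-zero homomorphism $G\to\F_p$. Partition $V$ according to the residue of $f$, say into $m$ classes. The matrix of the intersection sizes of blocks and classes has rational rank $m$, since the incidence matrix of a 2-design has rank $v$. Modulo $p$ its rank is smaller. So $p$ divides a non-zero minor, whence $p\leq k^m$. Taking $p_0\geq k^t$ we have $m\geq t$.

Put $u=e^s$. Then $\theta u/(1+\theta(u-1))=\sum d_j(\theta)s^j/j!$, where $d_0=\theta$ and $d_{j+1}=\theta(1-\theta)d_j'$. By (\ref{gen}) with $I=\{x\}$, the sum $\sum_{B\ni x}f(B)^{t-1}$ is the value at $f(x)$ of a fixed integer polynomial of degree at most $t-1$, whose coefficient of degree $t-1$ is $\mu(d_{t-1})$. This polynomial vanishes modulo $p^{t-1}$ at $t$ integers which are distinct modulo $p$. Hence $p^{t-1}$ divides $\mu(d_{t-1})$.

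Write $d_{t-1}=(1-\theta)g(\theta)$ with $g=\sum_{j=1}^{t-1}g_j\theta^j$. Then
$$\mu(d_{t-1})=(v-k)\sum_j\frac{g_j\lambda_{j+1}}{k-j}.$$
By (i), the last sum is congruent modulo $p$ to the rational number $\sum_jg_j/(k-j)=\int_0^1z^{k-1}g(1/z)\,dz$. This number depends only on $t$ and $k$. It is not zero because, by Rolle's theorem and induction, all roots of $d_{t-1}$ lie in $[0,1]$. So it is prime to $p$ if $p_0$ is large, and the assertion follows.
\end{proof}

\begin{rem}\label{largep}
If $p$ is good, then $\mu(c_0^{t-2}c_1)\in\Z$ shows that $p$ divides $\lambda_{t-1}-1$, hence $v-k$. Also $d_{t-1}/p^{t-1}$, which is the value of $((1+y)\frac{\partial}{\partial y})^{t-1}c$ at $y=0$, is an integer combination of $c_0,\dots,c_{t-1}$. So the last paragraph of the proof shows that $p^{t-1}$ divides $v-k$ for every good $p>p_0$.
\end{rem}

\begin{cor}\label{onlyif}
The conditions in Theorems \ref{main} and \ref{fixedp} are necessary.
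\end{cor}
\begin{proof}
We may assume that $V$ generates $G$. For Theorem \ref{fixedp} use Proposition \ref{nec}(ii). For Theorem \ref{main}, if the exponent of $G$ is divisible by a prime $p>p_0$, or by $p^{2t+k}$ for any prime $p$, then $p$ is good by Proposition \ref{nec} and Lemma \ref{easygood}. Otherwise the exponent is bounded in terms of $t$ and $k$. Since $|G|\geq v$, part (ii) then applies to some $p\leq p_0$.
\end{proof}

\section{A group ring, and the case $k<2t$}

In this section and in Sections 5 and 6 we treat the points as independent variables. A vector $a\in\Z^V$ is identified with the linear form $\sum a_xx$, and a subset of $V$ with its characteristic vector. The {\it size} of $a$ is $\sz(a)=\sum a_x$, and its {\it norm} is $\sum|a_x|$. When $V\subset G$ we write $\sigma(a)$ for the value of $\sum a_xx$ in $G$. From now on we put
$$u^a=\prod_{x\in V}(1+x)^{a_x}=1+a+\cdots,\qquad x^I=\prod_{x\in I}x.$$
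For a subgroup $H$ of $\Z^V$, let $\Z[H]$ be the ring of power series spanned by the $u^a$ with $a\in H$, and let $\aug_H$ be its ideal generated by the $u^a-1$. Let $S^s(H)$ be the additive group generated by the products of $s$ linear forms from $H$.

\begin{fact}\label{leading}
If an element of $\Z[H]$ has no terms of degree less than $s$, then it lies in $\aug_H^s$ and its part of degree $s$ lies in $S^s(H)$.
\end{fact}
\begin{proof}
Take a basis $(a_j)$ of $H$. Modulo $\aug_H^{s+1}$ the element is an integer polynomial of degree at most $s$ in the $u^{a_j}-1$, and their lowest terms $a_j$ are algebraically independent.
\end{proof}

Up to degree $t$, the sum of $u^B$ over the blocks of an $S(t,k,v)$ is
$$F=\sum_{|I|\leq t}\lambda_{|I|}x^I.$$
The next lemma is where the congruences of Definition \ref{good} enter the existence proof.

\begin{lem}\label{lattice}
Let $p$ be good for the admissible $v$. Let $V$ be a generating $v$-subset of $G=\F_p^n$ whose inclusion in $G$ has a balanced lift $f:V\to\Z^n$. Put $K'=\ker\sigma$. Then $F$ agrees up to degree $t$ with an element of $\Z[K']$.
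\end{lem}
\begin{proof}
We work modulo terms of degree greater than $t$, and write $\aug=\aug_{K'}$. Let $\mathcal R$ be the additive group generated by all products $c_{j_1}\cdots c_{j_i}\,a$ with $i\geq0$ and $a\in\aug^{(j_1+1)+\dots+(j_i+1)}$. It is a ring, and $\mu(\mathcal R)\subset\Z[K']$ because $p$ is good. Since $F=\mu(\prod_x(1+\theta(u^x-1)))$, it suffices to show that this product is in $\mathcal R$.

Choose $e_1,\dots,e_n\in\Z^V$ which $\sigma$ maps to the standard basis, and set $\tilde x=\sum_lf_l(x)e_l$. Then $x-\tilde x$ and all $pe_l$ lie in $K'$, and
$$1+\theta(u^x-1)=\bigl(1+\theta(u^{\tilde x}-1)\bigr)\Bigl(1+(u^{x-\tilde x}-1)\,c(\theta,u^{p\tilde x}-1)\Bigr).$$
The second factor is in $\mathcal R$. The product of the first factors is $P_f$ evaluated at $y_l=u^{pe_l}-1\in\aug$. It is in $\mathcal R$ by Lemma \ref{Pf}, as $c_0=\theta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{smallk}.}
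Let $v=k+(k!)^{2t+2}p'$ with $p'$ a large prime. Then $\lambda_i\equiv1\pmod{(k!)^{2t+1}}$ for all $i$, so $v$ is admissible and $2$ is good. Suppose that an $S(t,k,v)$ is additive under a group $G$ generated by $V$. As $t\geq3$, parts (i) and (iii) of Proposition \ref{nec} show that the exponent of $G$ divides $k(k!)^{2t+2}$. So for some prime $p\leq k$ the natural map $\psi:V\to G/pG$ takes more than $k$ values. Identify $G/pG$ with the additive group of a field $\F$. By (\ref{sum}) we have $\sum_{x\in V}\psi(x)=0$.

Fix a point $x_0$ and let $H$ be the kernel of $\psi$ on $\Z^{V\setminus\{x_0\}}$. The element $X=\sum_{B\ni x_0}u^{B-V}-1$ lies in $\Z[H]$, and below degree $t$ we have
$$u^{V-x_0}X=\sum_{x_0\notin I,\ |I|<t}(\lambda_{|I|+1}-1)x^I.$$
So $X$ is divisible by $p^{2t+1}$ below degree $t$. For $x\neq x_0$ we have $px\in H$ and $x=(1+(u^{px}-1))^{1/p}-1$. Thus $p^{2t}$ times any integer polynomial in these variables agrees below degree $t$ with an element of $\Z[H]$. By Fact \ref{leading}, $X\in p\Z[H]+\aug_H^t$.

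The substitution $x\mapsto\psi(x)z$ sends $\aug_H$ into $z^2\F[[z]]$. Hence
$$\prod_{x\neq x_0}(1+\psi(x)z)\equiv\sum_{B\ni x_0}\ \prod_{x\in B\setminus\{x_0\}}(1+\psi(x)z)\pmod{z^{2t}}.$$
The right side has degree less than $k$, and $k<2t$, so the coefficient of $z^k$ on the left is zero. Writing $\prod_{x\in V}(1+\psi(x)z)=\sum E_jz^j$, this reads $\sum_{j=0}^kE_j(-\psi(x_0))^{k-j}=0$. As $E_0=1$, the map $\psi$ takes at most $k$ values, a contradiction.\hfill$\Box$

\section{The point set}

From now on $v$ is large and admissible and $p$ is good; in particular $p\leq v$. Fix a constant $C_0$ and then a constant $L_0$, both large in terms of $t$ and $k$. We work in $G=\F_q^r$ with $q$ a power of $p$, and we fix $L$ one-dimensional subspaces of $G$, which we call the {\it lines}. There are three cases.
\begin{itemize}
\item[(a)] For Theorem \ref{main}: $r=2$, $q$ is the largest power of $p$ not exceeding $4v$, and $L=\max\{L_0,\lceil2v/q\rceil\}$. Here $q^2>4v$, so there are enough lines.
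\item[(b)] For Theorem \ref{fixedp}: $r=L=1$ and $q$ is the least power of $p$ with $q\geq2v$.
\item[(c)] For its last assertion: $r=L=1$ and $q=v$.
\end{itemize}
In all cases
$$k\geq(r+1)t+2,\qquad q\geq\sqrt v,\qquad\delta:=\frac{v}{Lq}\geq\delta_0,$$
with $\delta_0=1/(4L_0)$ in case (a) and $\delta_0=1/(2p)$ otherwise. In (a) and (b) we have $\delta\leq1/2$. Asymptotic notation refers to $v\to\infty$ with $t,k,\delta_0$ fixed, so in case (a) it is uniform in $p$. We write $\tO(h)$ for a quantity of absolute value at most $h(\log v)^{O(1)}$.

We use Chernoff's bound and McDiarmid's bounded differences inequality \cite{McD}. We also use the following form of the former, which is obtained by estimating the expectation of $\exp(\sum X_i/b)$.

\begin{fact}\label{chernoff}
Let $X_1,X_2,\dots$ be finitely many random variables with values in $[0,b]$. Suppose that their expectations, each conditional on the preceding choices, always add up to at most $m$. Then $\sum X_i\leq2m+b\log^2v$ with probability at least $1-e^{-\log^2v}$.
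\end{fact}

\begin{prop}\label{pointset}
There is a $v$-subset $V$ of the union of the lines, not containing $0$ if $r=2$, with the following properties.
\begin{itemize}
\item[(V1)] Let $g_1,\dots,g_j$, with $j\leq C_0$, be distinct non-constant affine maps from an affine space over $\F_q$, each with values in a line. The proportion of arguments at which all their values lie in $V$ is $\delta^j+o(1)$, uniformly.
\item[(V2)] The inclusion of $V$ in $G\cong\F_p^n$ has a balanced lift.
\end{itemize}
\end{prop}
\begin{proof}
In case (c) take $V=G$. For the lift with values in $\{0,\dots,p-1\}^n$, all the relevant power sums are divisible by $p^{n-t}$.

In the other cases, first select each non-zero point of each line independently with probability $\delta$. If the affine space has dimension one, the number of arguments counted in (V1) has mean $\delta^jq+O(1)$, and each point affects it by at most $j$. There are $v^{O(1)}$ such families of maps, so by McDiarmid's inequality we may assume that (V1) holds for all of them. In higher dimension, cut the space into parallel one-dimensional subspaces on which all the $g_i$ are non-constant. The restrictions of the $g_i$ are distinct on all but a proportion $O(1/q)$ of these, and (V1) follows. This argument is not affected if we change $o(q)$ points on each line. We use this freedom to get $|V|=v$ and (V2).

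Fix a line $\ell$ and let $\tilde\ell$ be its preimage in $(\Z/p^N\Z)^n$. For $a\in\tilde\ell$ let $M(a)=(a^\alpha)_{1\leq|\alpha|\leq t}$, and let $\Gamma$ be the group generated by these vectors. Then $\log|\Gamma|=\tO(1)$. For a non-trivial character $\chi$ of $\Gamma$, the function $\chi\circ M$ is not constant, since $M(0)=0$. Let $j\in\{1,\dots,t\}$ be the largest order of a non-trivial iterated difference of $\chi\circ M$. This difference does not depend on the base point and is a character in each of its $j$ increments. It is non-trivial in the last increment for at least a proportion $2^{1-j}$ of the choices of the others. So $j$ applications of the Cauchy--Schwarz inequality give
$$|\mathbb E_a\,\chi(M(a))|^{2^j}\leq1-2^{1-j}.$$
Now argue as Erd\H os and R\'enyi \cite{ER}. For independent uniform $a_1,a_1',\dots,a_m,a_m'\in\tilde\ell$, the expectation of
$$\sum_{\chi\neq1}\ \prod_{i=1}^m\tfrac12\,\bigl|\chi(M(a_i))+\chi(M(a_i'))\bigr|$$
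is at most $|\Gamma|(1-c)^m$ with $c=c(t)>0$. So for some $m=\tO(1)$ we can make this sum less than $1$, with the $2m$ elements projecting to distinct non-zero points of $\ell$. By Fourier inversion, every element of $\Gamma$ is then a sum $\sum_iM(a_i^*)$ with $a_i^*\in\{a_i,a_i'\}$.

Choose integers $v_\ell$ within $1$ of $v/L$ and with sum $v$. Change $o(q)$ points so that exactly $v_\ell-m$ points of $\ell$ are selected, none of them among the $2m$ special ones. Lift them arbitrarily, and add one point from each special pair so that the sum of $M$ over all the lifts is zero. Doing this on every line gives $V$.
\end{proof}

We fix such a set $V$. Henceforth a {\it block} is any zero-sum $k$-subset of $V$, an {\it edge} is a $t$-subset, and a {\it graph} is a set of edges. We write $\partial B$ for the set of the $\tau=\binom kt$ edges of a block $B$. We identify multisets with non-negative integer vectors and extend $\partial$ linearly. A {\it packing} is a set of blocks no two of which share an edge, and its {\it leave} is the graph of uncovered edges.

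A {\it pencil} of $s$-sets consists of all $s$-sets $S\cup\{x\}$, where $S$ is a fixed $(s-1)$-subset of $V$ and $x$ runs over the points of $V\setminus S$ on a fixed line. A multiset of $s$-sets is {\it $\varepsilon$-bounded} if it has at most $\varepsilon q$ members in each pencil. In that case each set $I$ with $|I|<s$ lies in $O(\varepsilon v^{s-|I|})$ members.

A point of a block is {\it free} if $r=1$, or if $r=2$ and no other point of the block is on its line. A block is {\it proper} if it has at least $k-t$ free points.

We will often describe at most $C_0$ new points as non-constant affine functions of uniformly random parameters, each with values in a line. To {\it realize} them means to condition on the following event: they all lie in $V$, distinct functions take distinct values, and these values avoid the $\tO(1)$ old points under consideration. By (V1) the probability of this event is bounded away from zero, so realizing multiplies all probabilities by $O(1)$. When $r=2$, putting new points {\it on random lines} means that their lines are chosen at random, distinct from each other and from the lines of at most $C_0$ old points. When $r=1$ it means nothing. If $j$ such points are independent and uniform on their lines, then after realization they take any given values with probability $O((Lq)^{-j})=O(v^{-j})$.

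For instance, given $g\in G$ and a sign, we can put $a,b,c$ on random lines, uniformly subject to $a+b\pm c=g$, and realize them. This gives the following.

\begin{fact}\label{triple}
For every $g\in G$ and either sign there is a random triple of distinct points $a,b,c\in V$ with $a+b\pm c=g$ in $G$, each of which equals any given point with probability $O(1/v)$. The same holds if they are required to avoid a given set of at most $c_0v$ points, where $c_0>0$ is a small constant.
\end{fact}

\section{Boxes}

Let $Y$ be a finite set of variables, each carrying a label in $G$; the points of $V$ are labelled by themselves. Then $\sigma$ and $\sz$ are defined on $\Z^Y$, and we put $K(Y)=\ker\sigma\cap\ker\sz$. Let $M_s(Y)$ be the group of those elements of $S^s(K(Y))$ in which all monomials are squarefree.

An {\it $s$-box} is a product of $s$ non-zero elements of $K(Y)$ having norm $\tO(1)$ and pairwise disjoint supports. Its {\it faces} are the $s$-sets with one variable from each support. The {\it load} of a multiset of boxes is the multiset of all their faces. The aim of this section is to write the elements of $M_s(V)$ by means of few boxes, chosen in advance.

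We first do so for variables with very simple labels. Let $e_1,\dots,e_n$ be a basis of $G$ over $\F_p$. A {\it register} is a set of $d=O(\log v)$ variables, called {\it symbols}, one of each of the following {\it types}: a symbol $z_0$ with label $0$, and symbols $z_{ij}$ with label $2^je_i$ for $1\leq i\leq n$ and $1\leq2^j\leq p$. Let $K_0$ be the group $K$ of a register.
\begin{itemize}
\item[(R1)] Every $g\in G$ equals $\sigma(a)$ for a form $a$ on the register with size $1$ and norm $\tO(1)$.
\item[(R2)] $K_0$ has a basis $b_1,\dots,b_{d-1}$ of forms of norm $\tO(1)$, in which every vector of $K_0\otimes\R$ with entries in $[-1,1]$ has coordinates $\tO(1)$.
\end{itemize}
Indeed (R1) follows from binary expansion. For (R2), put $w_{ij}=z_{ij}-z_0$ and take the forms $2w_{ij}-w_{i,j+1}$ and $\sum_jp_jw_{ij}$, where $p=\sum p_j2^j$ in binary. The coordinate of $\sum_jf_jw_{ij}$ on the last form is $m=\sum_j f_j2^j/p$, so $|m|\leq\sum|f_j|$. The other coordinates $m_j$ satisfy $2m_j-m_{j-1}=f_j-mp_j$ with $m_{-1}=0$, so they are small too.

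If $X$ is a set of registers, $K(X)$ and $M_s(X)$ refer to the set of all their symbols.

\begin{lem}\label{dense}
Let $1\leq s\leq t$, and let $X,P$ be disjoint sets of registers, each of size between $2s$ and $v$, with $|X|=O(|P|)$. There is a family of $s$-boxes on $X\cup P$, whose load has multiplicities $\tO(1)$, with the following property. For $h\geq1$, every $J\in M_s(X)$ with coefficients in $[-h,h]$ is an integer combination of these boxes with coefficients $\tO(h)$.
\end{lem}
\begin{proof}
{\it Step 1: generators for $M_s(X)$.} Number the registers $1,2,\dots,|X|$. Order the symbols first by type and then by register. Of two sets of symbols, call larger the one containing the largest element of their symmetric difference. Let $D$ be the group generated by the differences of two symbols of the same type.

Call a set $T$ of at most $s$ symbols {\it standard} if, for each type, its $i$-th smallest symbol of that type lies in a register with number at least $2i$. Go through such a set in increasing order, and give each symbol $z$ the nearest smaller symbol $z'$ of its type which is outside $T$ and not yet used. It exists and is at most $2s$ registers away. The box $O_T=\prod_{z\in T}(z-z')$ has largest monomial $T$.

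We claim that the $O_T$ with $|T|=j$ generate the squarefree part of $S^j(D)$. It suffices to show that the largest monomial $T$ of a non-zero squarefree $g\in S^j(D)$ is standard. Let $T'$ consist of the $i$ smallest symbols of some type in $T$, the last one lying in register $m$. Differentiate $g$ with respect to all symbols of $T\setminus T'$, and set the symbols of the other types to zero. The result is a non-zero squarefree form of degree $i$ with largest monomial $T'$, so it involves at most $m$ variables. It is annihilated by the sum of the partial derivatives of the chosen type, since $g$ is. For $m<2i$ this is impossible, because the inclusion matrix of the $(i-1)$-subsets and $i$-subsets of an $m$-set has full rank \cite{Go}. The claim follows.

Placing $K_0$ in register $1$ we have $K(X)=D\oplus K_0$, and so
$$S^s(K(X))=\bigoplus_{j=0}^sS^j(D)\,S^{s-j}(K_0).$$
Let $\sum_\alpha g_\alpha b^\alpha$, with $g_\alpha\in S^j(D)$ and $|\alpha|=s-j$, be the non-zero component of $J\in M_s(X)$ with least $j$. Introduce one new variable for each type and add it to all symbols of that type. This fixes $D$, and the part of $J$ of degree $s-j$ in the new variables becomes $\sum g_\alpha b^\alpha$ with the $b^\alpha$ written in the new variables. Hence each $g_\alpha$ is squarefree.

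For each standard $j$-set $T$ and each $\alpha$, form a box $O_{T,\alpha}$ by multiplying $O_T$ by the factors of $b^\alpha$, placed in distinct registers among the first $2s$ which $O_T$ does not use. Moving a factor to another register changes it by an element of $D$. So by subtracting a combination of the $O_{T,\alpha}$ we can increase $j$. Thus the boxes $O_{T,\alpha}$, for $0\leq j\leq s$, generate $M_s(X)$. Each $s$-set is a face of $\tO(1)$ of them.

Express $J$ in these generators and reduce the coefficients modulo $s!$. What remains to be represented is $s!\,J'$, where $J'\in M_s(X)$ has coefficients $\tO(h)$.

{\it Step 2: representing $s!\,J'$.} Let $\hat J\in K(X)^{\otimes s}$ be the polarization of $J'$. Its entry at a tuple of distinct symbols is the corresponding coefficient of $J'$, its other entries are zero, and multiplication maps it to $s!\,J'$.

Choose disjoint sets $Q_1,\dots,Q_s\subset P$, each of size a power of $2$ and at least $|P|/(2s)$, and view each as the vertex set of a hypercube. Choose maps $\phi_j:X\to Q_j$ with fibres of size $O(1)$. Let $\cE_j$ consist of the following elements of $K(X\cup Q_j)$:
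\begin{itemize}
\item[(1)] for each symbol $z$ of a register $w\in X$, the difference between $z$ and the symbol of its type in $\phi_j(w)$;
\item[(2)] for each type and each pair of adjacent registers of $Q_j$, the difference of their symbols of that type;
\item[(3)] the forms $b_1,\dots,b_{d-1}$ in each register of $Q_j$.
\end{itemize}
They generate $K(X\cup Q_j)$, so there is a linear map $\rho_j':K(X)\to\Z^{\cE_j}$ expressing each element in terms of them.

There is also such a map $\rho_j:K(X)\otimes\R\to\R^{\cE_j}$ which multiplies the maximum norm by $\tO(1)$. To define it, move the vector to $Q_j$ using (1), average it along each direction of the hypercube in turn using (2), and express the resulting vector, which is the same in all registers, using (3) and (R2).

The real linear relations among the members of $\cE_j$ do not involve kind (1). They are spanned by two families of integer relations: the $4$-cycles of the hypercube in each type, and those expressing the difference of the copies of $b_i$ in two adjacent registers by elements of kind (2). Indeed the latter move all terms of kind (3) to one register, where they must cancel, and the cycle space of a hypercube is spanned by its $4$-cycles. Call these relations {\it short}. The total absolute coefficient of a member of $\cE_j$ in all short relations is $\tO(1)$.

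Now $a=(\rho_1\otimes\dots\otimes\rho_s)\hat J$ and $a'=(\rho_1'\otimes\dots\otimes\rho_s')\hat J$ both express $\hat J$ by tuples in $\cE_1\times\dots\times\cE_s$. The first has entries $\tO(h)$ and the second is integral. Say that a tuple {\it clashes} if two of its members are of kind (1) with the same symbol $z$. A coordinate of kind (1) of $\rho_j$ or $\rho'_j$ just reads off the coefficient of $z$, and $\hat J$ vanishes at tuples with a repeated symbol. So $a$ and $a'$ vanish on clashing tuples, and so does each term of
$$a-a'=\sum_j\bigl(\rho_1\otimes\dots\otimes\rho_{j-1}\otimes(\rho_j-\rho_j')\otimes\rho'_{j+1}\otimes\dots\otimes\rho_s'\bigr)\hat J.$$
The $j$-th term is therefore a real combination of tensors formed by a short relation in position $j$ and a non-clashing tuple in the other positions. Round all these coefficients down and add the result to $a'$. We get an integral expression for $\hat J$ by non-clashing tuples, whose entries differ from those of $a$ by $\tO(1)$. The product of a non-clashing tuple is a box, and each $s$-set is a face of $\tO(1)$ of these boxes.
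\end{proof}

A {\it signed subsum} of a multiset is a linear combination of its members with coefficients in $\{0,\pm1\}$.

\begin{prop}\label{boxes}
For every $\eta\in(0,1/4)$ there is $\gamma\in(0,\eta)$ with the following property. Let $1\leq s\leq t$ and $h\geq1$. Let $\omega$ be an $hv^{-\eta}$-bounded multiset of $s$-subsets of $V$ with multiplicities at most $h$. Then there is a multiset $\cO$ of $s$-boxes on $V$ such that:
\begin{itemize}
\item[(i)] the load of $\cO$ is $hv^{-\gamma}$-bounded and has multiplicities $\tO(h)$;
\item[(ii)] every $J=\sum J_Ix^I\in M_s(V)$ with $|J_I|\leq\omega(I)$ for all $I$ is a signed subsum of $\cO$.
\end{itemize}
\end{prop}
\begin{proof}
The idea is to replace the points by symbols in $s$ stages, and to apply Lemma \ref{dense} on a small random set of registers attached to each subset of $V$.

Take disjoint sets $W_1,\dots,W_{2s}$ of $m=\lfloor c_0v/(6sd)\rfloor$ registers each. By Fact \ref{triple} we can assign to each of their symbols a form $a+b-c\in\Z^V$ whose $\sigma$-value is its label, using pairwise disjoint triples. The points of these triples are the {\it points of the register}. We work with the variable set $Y$ consisting of $V$ and all these symbols, and substitute the forms for the symbols at the end.

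{\it The random family.} Put $E=s2^{s+1}$ and, for $0\leq i\leq s$,
$$\alpha_i=v^{-\eta E^{i-s}},\qquad\beta_i=\prod_{j<i}\alpha_j^{\binom ij},\qquad\text{so that}\quad\alpha_i\beta_i^{-s}\leq\alpha_i^{1/2}.$$
For each $I\subset V$ with $i=|I|<s$, let $\xi_I$ contain each register having no point in $I$ independently with probability $\alpha_i$. Put $U_I=\bigcap_{I'\subset I}\xi_{I'}$ and
$$X_I=U_I\cap(W_1\cup\dots\cup W_{2(s-i)-1}),\qquad P_I=U_I\cap W_{2(s-i)}.$$
For $1\leq i=|I|\leq s$, let $U_I^-$ be the set of registers in $W_{2(s-i)+1}$ which have no point in $I$ and lie in $\xi_{I'}$ for all $I'\subsetneq I$. With high probability the following holds for every $I$, as far as the sets are defined: $|U_I^-|\geq\beta_im/2$; each $|U_I\cap W_j|$ is within a factor $2$ of $\alpha_i\beta_im$; and the registers of $\xi_I$ have $\tO(\alpha_iq)$ points on each line. If this fails for $I$, we attach no boxes to $I$.

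Otherwise, give the points $x\in I$ distinct {\it partner} registers, chosen uniformly from $U_I^-$ and independently for different $I$. Let $\bar x$ be the form on the partner given by (R1) for $g=x$, and put $\kappa_I=\prod_{x\in I}(x-\bar x)$, with $\kappa_\emptyset=1$. If $i=s$, attach to $I$ exactly $\omega(I)$ copies of $\kappa_I$. If $i<s$, attach $h_i$ copies of $\kappa_IO$ for each $(s-i)$-box $O$ given by Lemma \ref{dense} for $X_I$ and $P_I$. Here $h_s=h$, and the integers $h_i=\tO(h)$ will be chosen in the order $i=s-1,\dots,0$. These are the boxes of {\it level} $i$. All registers used with $I$ avoid $I$, so they are still boxes after the substitution. Together they form $\cO$.

{\it The load.} Fix a level $i$ and condition on all $\xi_{I'}$ with $|I'|<i$. The families attached to different $i$-sets are now independent. Consider a set $I'\cup S$ of $s$ variables, where $I'\subset V$ and $S$ is a non-empty set of symbols. Suppose first that $i<s$. For this set to be a face of a box attached to $I$, we need $I\supset I'$, the partners of the points of $I\setminus I'$ must be the registers of $W_{2(s-i)+1}$ which meet $S$, and some further specified register meeting $S$ must lie in $\xi_I$. So its expected multiplicity in the load of level $i$ is
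$$\tO\bigl(h_i\,\alpha_i\,v^{i-|I'|}(\beta_im)^{-(i-|I'|)}\bigr)=\tO(h_i\alpha_i^{1/2}).$$
The same bound holds for $i=s$, since $\sum_{I\supset I'}\omega(I)=O(h\alpha_sv^{s-|I'|})$. Each $I$ contributes $\tO(h_i)$. By Fact \ref{chernoff} we may assume that all multiplicities in the load of level $i$ are $\tO(h_i)$.

After the substitution, each $s$-subset of $V$ arises from at most $2^s$ sets of variables. The contribution of a single $I$ to a pencil is $\tO(h_i\alpha_iq)$, because the moving point of the pencil must belong to $I$, to a partner register or to a register of $\xi_I$. The faces without symbols are the members of $\omega$. So by Fact \ref{chernoff} we may also assume that the load of level $i$ is $\tO(h\alpha_i^{1/2})$-bounded. This gives (i) with $\gamma=\eta E^{-s}/3$.

{\it The representation.} Given $J$ as in (ii), first subtract $\sum_{|I|=s}J_I\kappa_I$. Now let $i<s$, and suppose that by subtracting boxes of levels above $i$ we have reached $J'\in M_s(Y)$ in which no monomial contains more than $i$ points of $V$. For $|I|=i$ let $J_I'$ be the derivative of $J'$ with respect to the points of $I$. It lies in $M_{s-i}(Y)$, it involves only symbols, and its coefficients are $\tO(\max_{j>i}h_j)$.

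Its symbols come from boxes attached to proper supersets of $I$, so by construction they lie in registers of $X_I$. By (R1) there is a retraction of $\Z^Y$ onto the forms on $X_I$ which preserves $\sigma$ and $\sz$. It fixes $J_I'$, so $J_I'\in M_{s-i}(X_I)$. By Lemma \ref{dense}, for a suitable $h_i=\tO(h)$ the product $\kappa_IJ_I'$ is a signed subsum of the boxes attached to $I$. Subtracting all these products removes all monomials with $i$ points of $V$. After level $0$ nothing is left, and the substitution gives (ii).
\end{proof}

\section{Signed decompositions}

We now pass from boxes to blocks. The constant $1$ is regarded as a $0$-box whose only face is the empty set.

\begin{lem}\label{convert}
Let $O$ be an $s$-box on $V$, with $0\leq s\leq t$. There is a random list of $\tO(1)$ signed proper blocks such that $\sum\pm u^B=O$ modulo terms of degree greater than $s$. For each edge $T$, the expected number of these blocks containing $T$ is $\tO(\sum_Iv^{-|T\setminus I|})$, where $I$ runs over the subsets of $T$ contained in a face of $O$.
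\end{lem}
\begin{proof}
Write a factor of $O$ as $\sum_{j=1}^m(x_j-y_j)$, where the $x_j$ and $y_j$ lie in its positive and negative support respectively, and $2\leq m=\tO(1)$. By Fact \ref{triple}, choose one after another random triples $W_1,\dots,W_m$ with $\sigma(W_j)=\sigma(\sum_{l\leq j}(x_l-y_l))$, avoiding the points of $O$ and all earlier triples. With $W_0=W_m$, the factor is the sum of the forms $x_j+W_{j-1}-y_j-W_j\in K(V)$. Doing this for every factor, we write $O$ as a sum of $\tO(1)$ boxes whose factors have the shape $\sum_{j=1}^4(x_j-y_j)$. We treat each of these separately.

For each such factor choose a uniform $g\in G$. Let $U_0,\dots,U_3$ be $r$-tuples of new points on random lines, determined by $\sigma(U_j)=g+\sigma(\sum_{l\leq j}(x_l-y_l))$, and let $U_4=U_0$. The $(r+1)$-sets $A_j=\{x_j\}\cup U_{j-1}$ and $A_j'=\{y_j\}\cup U_j$ have the same sum, and the factor equals $\sum_j(A_j-A_j')$. So the box is a sum of $4^s$ products $\prod_{i=1}^s(A^{(i)}-A'^{(i)})$.

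For each of these products take a tuple $Z$ of $k-s(r+1)\geq2$ new points on random lines, uniformly subject to $\sigma(Z)=-\sum_i\sigma(A^{(i)})$. Then
$$u^Z\prod_{i=1}^s\bigl(u^{A^{(i)}}-u^{A'^{(i)}}\bigr)$$
equals the product modulo terms of higher degree, and it is a signed sum of $2^s$ terms $u^B$. In each $B$, the $k-s$ new points are uniformly distributed on their lines subject to having a prescribed sum. Any $r$ of these lines span $G$, and $k-s-r\geq t$. So any $t$ of the new points are independent and uniform on their lines. Realizing all new points of the box makes every $B$ a proper block.

Each block consists of a subset of a face of $O$, at most one point from each triple $W_j$, and new points. Any $j\leq t$ points of the last two kinds take given values with probability $O(v^{-j})$, and the estimate follows.
\end{proof}

\begin{prop}\label{signed}
For every $\rho\in(0,1/4)$ there is $\gamma\in(0,\rho)$ with the following property. For every $v^{-\rho}$-bounded graph $R$ there is a multiset $\cQ$ of proper blocks such that $\partial\cQ$ is $v^{-\gamma}$-bounded with multiplicities $\tO(1)$, and every leave contained in $R$ is a signed subsum of the $\partial B$, $B\in\cQ$.
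\end{prop}
\begin{proof}
Let $\Lambda\subset R$ be the leave of a packing $\mathcal P$, and let $F_\Lambda$ be the part of degree at most $t$ of $F-\sum_{B\in\mathcal P}u^B$. Its part of degree $t$ is $\Lambda$. The polynomial $F$ and all $u^B$ have the form $\sum a_Ix^I$ with
\begin{equation}\label{euler}
(k-|I|)a_I=\sum_{x\notin I}a_{I\cup\{x\}}\qquad(|I|<t).
\end{equation}
Hence the coefficient of $x^I$ in $F_\Lambda$ is $O(v^{t-|I|-\rho})$ for $|I|<t$.

We construct multisets $\emptyset=\cQ_0\subset\dots\subset\cQ_{t+1}$ of proper blocks, depending on $R$ but not on $\Lambda$, and constants $\rho=\eta_0>\dots>\eta_{t+1}>0$ with two properties. First, $R+\partial\cQ_s$ is $v^{-\eta_s}$-bounded with multiplicities $\tO(1)$. Second, every $F_\Lambda$ agrees below degree $s$ with a signed subsum of the $u^B$, $B\in\cQ_s$. Then $\cQ=\cQ_{t+1}$ is as required.

Suppose that $\cQ_s$ is given, and let $J$ be the part of degree $s$ of the difference between $F_\Lambda$ and the corresponding subsum. It is squarefree, and it lies in $S^s(K')$ by Lemma \ref{lattice} and Fact \ref{leading}. By (\ref{euler}) it is annihilated by $\sum_x\partial/\partial x$. Fact \ref{triple} gives $\kappa\in K'$ of size $1$. Then $K'=K(V)\oplus\Z\kappa$, and this operator is differentiation with respect to $\kappa$. Thus $J\in M_s(V)$.

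If $s<t$, the coefficients of $J$ are bounded by an integer $\omega=O(v^{t-s-\eta_s})$. For $s=0$, let $\cO$ consist of $\omega$ copies of the $0$-box. For $0<s<t$, take $\cO$ from Proposition \ref{boxes} with constant multiplicity $\omega$, $\eta=\eta_s/2$ and $h=\omega v^\eta$. If $s=t$, take $\cO$ from Proposition \ref{boxes} with $\omega=R+\partial\cQ_t$, $\eta=\eta_t$ and $h=\tO(1)$. In all cases every possible $J$ is a signed subsum of $\cO$.

Apply Lemma \ref{convert} independently to all members of $\cO$, and add the resulting blocks to $\cQ_s$. This gives $\cQ_{s+1}$ with the second property. For $s<t$ the load of $\cO$ has multiplicities $\tO(v^{t-s-\eta_s/2})$, so the expected number of new blocks through an edge is $\tO(v^{-\eta_s/2})$. For $s=t$ the expected number through $T$ is $\tO(m_T+v^{-\gamma'})$, where $m_T$ is the multiplicity of $T$ in the load and $\gamma'$ is the constant from Proposition \ref{boxes}. Each box yields $\tO(1)$ blocks. So Fact \ref{chernoff}, applied to all edges and all pencils, gives the first property for a suitable $\eta_{s+1}$.
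\end{proof}

\section{Zero-sum trades}

In this section sums of points are again taken in $G$. We will place many small configurations so that they do not overlap.

A random edge is {\it attached} to an edge $T$ if it is obtained by replacing the points of a fixed non-empty set $J\subset T$ with random points in one of two ways. Either each new point lies on the line of the point it replaces and each outcome has probability $O(q^{-|J|})$, or each outcome has probability $O(v^{-|J|})$. A {\it task} is a random configuration with $O(1)$ {\it new} edges, each attached to one of $O(1)$ fixed {\it root} edges.

\begin{lem}\label{greedy}
Let $0<\zeta\leq1$ and $v^{-1/4}\leq\varepsilon=o(\zeta^2)$. Consider an $\varepsilon$-bounded graph $U$ and a list of tasks whose roots form an $\varepsilon$-bounded multiset. Suppose that each task has a set of allowed outcomes of probability at least $\zeta$. Then we can choose allowed outcomes so that the new edges of different tasks are distinct, lie outside $U$, and form an $O(\varepsilon/\zeta)$-bounded graph.
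\end{lem}
\begin{proof}
The definitions give two estimates. An attached edge falls into a given $\varepsilon'$-bounded graph with probability $O(\varepsilon')$. For a given edge, the sum over all tasks of the probability that it is a new edge is $O(\varepsilon)$.

Treat the tasks in turn, and stop if the union of $U$ and the chosen new edges ceases to be $C\varepsilon/\zeta$-bounded, where $C$ is a large constant. Until then, the first estimate shows that an outcome is allowed and avoids this union with probability at least $\zeta/2$. We sample conditionally on this event. By the second estimate, the conditional expectations of the numbers of new edges in a pencil add up to $O(\varepsilon q/\zeta)$, with a constant independent of $C$. By Fact \ref{chernoff}, with high probability we never stop.
\end{proof}

Two blocks are {\it parallel} if they have the same number of points on each line. Write a proper block as a tuple $B=(x_1,\dots,x_k)$ with $x_i$ on the line $\ell_i$. For a set $E$ of positions, let $Z_E$ be the space of zero-sum vectors of $\ell_1\times\dots\times\ell_k$ supported on $E$. We will use two observations; the first comes from $k\geq(r+1)t+2$.
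\begin{itemize}
\item[(P1)] Outside any $t$ positions there are at least $t+2$ free positions.
\item[(P2)] If $E=\{i,j,l\}$ and $l$ is free, then $\ell_j+\ell_l=G$, so $Z_E$ projects onto $\ell_i$.
\end{itemize}

The trade in \cite{K2} is built from polynomials in one variable. We use symmetric polynomials in three variables, as in the key distribution scheme of \cite{Blundo}. In this way any three points of a block share a value, which can be used to move them while keeping their sum fixed.

\begin{lem}\label{trade}
For every proper block $B$ there are random packings $\Upsilon^+\ni B$ and $\Upsilon^-$ of $O(1)$ blocks parallel to $B$, with $\partial\Upsilon^+=\partial\Upsilon^-$, such that:
\begin{itemize}
\item[(i)] every edge of $\partial\Upsilon^+$ outside $\partial B$ is attached to an edge of $B$;
\item[(ii)] for each edge $T$ of $B$, the block $B_T\in\Upsilon^-$ containing $T$ meets $B$ exactly in $T$.
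\end{itemize}
If $B$ and $B'$ are parallel proper blocks and $B\cap B'$ is an edge $T$, then their two trades can be chosen jointly, still satisfying (i) and (ii), so that $B_T=B_T'$ and they have no common point outside this block.
\end{lem}
\begin{proof}
Fix a finite field $\F$ of order between $k$ and $2k$, with distinct elements $a_1,\dots,a_k$. Let $\mathcal S$ be the space of symmetric polynomials $f(X,Y,Z)$ over $\F$ of degree at most $t$ in each variable. Put $f_i=f(a_i,Y,Z)$, and $f(E)=f(a_i,a_j,a_l)$ for a triple of positions $E=\{i,j,l\}$. For each triple $E$ and each non-zero $c\in\F$ take an independent uniform parameter $z(E,c)\in Z_E$, and put $z(E,0)=0$. Define the zero-sum tuples
$$B_f=B+\sum_Ez(E,f(E))\qquad(f\in\mathcal S).$$
The $i$-th point of $B_f$ depends only on $f_i$, and it is $x_i$ if $f_i=0$. We note the following.
\begin{itemize}
\item[$(*)$] If $f_i\neq f_i'$ and $T$ is a set of $t$ positions containing $i$, there are free positions $j,l\notin T$ such that $f(E)\neq f'(E)$ for $E=\{i,j,l\}$.
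\end{itemize}
Otherwise, by (P1), the polynomial $(f_i-f_i')(a_j,Z)$ would have $t+1$ roots for each of $t+2$ values of $j$, forcing $f_i=f_i'$.

By $(*)$ with $f'=0$ and (P2), among any $t$ points of $B_f$, each one with $f_i\neq0$ has a uniform summand whose parameter does not affect the others. So these points are independent and uniform on their lines. In the same way $(*)$ shows that distinct pairs $(i,f_i)$ give distinct functions of the parameters. We realize the non-constant ones.

For a set $T$ of $t$ positions put $f_T=\prod_{i\in T}(X-a_i)(Y-a_i)(Z-a_i)$. By symmetry, $B_f$ and $B_{f'}$ agree on $T$ if and only if $f-f'$ is a scalar multiple of $f_T$. Let $\Upsilon^+$ and $\Upsilon^-$ consist of the $B_f$ for which the coefficient of $(XYZ)^t$ is $0$ and $1$ respectively. Then these are packings covering the same edges, and (i) and (ii) hold with $B_T=B_{f_T}$.

For the last assertion, order $B$ and $B'$ so that corresponding points lie on the same line and coincide on $T$. We look at the situation before realization. We have $f_T(E)\neq0$ exactly when $E\cap T=\emptyset$. By (P1) and (P2) the corresponding spaces $Z_E$ span all zero-sum vectors vanishing on $T$. So $B_T$ and $B_T'$ are uniformly distributed on the same affine space. Choose the parameters of both trades uniformly subject to $B_T=B_T'$. Then those of each single trade are still uniform.

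It remains to see that a point $(i,f_i)$ outside $B\cup B_T$ depends on a parameter which does not occur in $B_T$. For then it differs, as a function, from all points of the other trade, and we can realize both trades together. If $i\in T$, this follows from $(*)$. If $i\notin T$ and $f_i(a_j,Z)\neq0$ for some $j\in T$, then by (P1) we have $f(\{i,j,l\})\neq0$ for some free $l\notin T\cup\{i\}$, and (P2) applies. Otherwise $f_i=c\,(f_T)_i$ with $c\neq0,1$. In this case we take $z(E,cf_T(E))$, where $E$ consists of $i$ and two other free positions outside $T$.
\end{proof}

\begin{prop}\label{absorber}
Fix $\rho\in(0,1/4)$ and let $R$ be a $v^{-\rho}$-bounded graph. There is a packing whose edge set $A$ is $o(1)$-bounded and disjoint from $R$, and such that $A\cup\Lambda$ is the edge set of a packing for every leave $\Lambda\subset R$.
\end{prop}
\begin{proof}
Take $\cQ$ and $\gamma$ from Proposition \ref{signed}. By doubling $\cQ$ we can give each member $B$ a sign $\epsilon_B$ so that every leave in $R$ has the form $\sum_{B\in\mathcal A}\epsilon_B\partial B$ with $\mathcal A\subset\cQ$. For each edge $T$ of $\partial\cQ$ fix a block $B^T\in\cQ$ containing it.

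We apply Lemma \ref{greedy} four times, with $\zeta=1$, $\varepsilon=\tO(v^{-\gamma})$, and $U$ the set of all edges met so far, including those of $R$ and $\partial\cQ$. Each time the roots are the edges of blocks already chosen, and each such block serves for $\tO(1)$ tasks, so the hypotheses hold. The first two rounds are needed because Lemma \ref{trade} only relates parallel blocks.

{\it Round 1.} There is one task for each $B\in\cQ$ and each edge $T$ of $B$. For $x\in T$ take independent uniform elements $h_{x,1},\dots,h_{x,\tau}$ of the line of $x$, and consider the signed sum of edges
$$P_{B,T}=\sum_{\nu\in\{0,1\}^{T\times\{1,\dots,\tau\}}}(-1)^{|\nu|}\Bigl\{x+\sum_j\nu_{x,j}h_{x,j}\ :\ x\in T\Bigr\}.$$
For each of $B^*=B$ and $B^*=B^T$ we write $P_{B,T}$ in terms of blocks parallel to $B^*$, as follows. Let $T_1,\dots,T_\tau$ be the $t$-sets of positions of $B^*$. By (P1) and (P2) there is a zero-sum vector $w_{x,j}$, linear in $h_{x,j}$, which equals $h_{x,j}$ at the position of $x$ and is otherwise supported on two free positions outside $T\cup T_j$. Obtain $C$ from $B^*$ by choosing the points outside $T$ afresh on their lines, uniformly subject to zero sum. Then
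\begin{equation}\label{cube}
P_{B,T}=\sum_\nu(-1)^{|\nu|}\,\partial\Bigl(C+\sum_{x,j}\nu_{x,j}w_{x,j}\Bigr).
\end{equation}
Indeed, for $T_j\neq T$ and $x\in T\setminus T_j$ the vector $w_{x,j}$ vanishes on $T_j$, so the edges in position $T_j$ cancel.

By (P1), any $t$ points of $C$ outside $T$ are independent and uniform on their lines. So, after realizing all points of the task, the tuples in (\ref{cube}) are blocks, and all their edges other than $T$ are attached to edges of $B^*$. These are the new edges. Thus $P_{B,T}$ consists of $T$, with coefficient $1$, and of new edges with coefficients $\pm1$.

Let $\mathcal Z$ be the family of all vectors of the following three kinds:
$$z_B=\epsilon_B\Bigl(\partial B-\sum_{T\in\partial B}P_{B,T}\Bigr),\qquad P_{B,T}-P_{B',T},\qquad P_{B,T},$$
where in the last two kinds $\epsilon_B=1$ and $\epsilon_{B'}=-1$. Each is a signed sum of the edge sets of $O(1)$ mutually parallel blocks; these are parallel to $B$ for the first kind, and to $B^T$ for the other two. Negative coefficients occur only at new edges.

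Every leave $\Lambda=\sum_{B\in\mathcal A}\epsilon_B\partial B$ in $R$ is the sum of a subfamily $\mathcal Z_\Lambda\subset\mathcal Z$ in which each edge is negative at most once. To see this, take all $z_B$ with $B\in\mathcal A$. At each edge $T$ the signs of the members of $\mathcal A$ through $T$ add up to $0$ or $1$. Pair the negative ones with positive ones, and take a vector of the second kind for each pair and one of the third kind for the positive block left over, if any. A new edge then occurs either not at all or twice with opposite signs.

{\it Round 2.} For each edge $e\neq T$ of each $P_{B,T}$ we choose a block $N_e\supset e$. It is to be parallel to $B$ if $e$ is negative in $z_B$, and parallel to $B^T$ otherwise. We obtain it from a block in (\ref{cube}) containing $e$ by choosing the points outside $e$ afresh, as for $C$, and realizing them. Its edges other than $e$ are new. For $z\in\mathcal Z$ put
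$$z^+=z+\sum_{e:\ z(e)=-1}\partial N_e.$$
Then $z^+\geq0$, and $z^+=\sum_j\pm\partial B_j$ for $O(1)$ mutually parallel proper blocks $B_j$.

{\it Round 3.} There is one task for each $z$. Take independent trades $\Upsilon_j^\pm$ for the $B_j$ and realize them together. Replace each $\partial B_j$ by $\partial\Upsilon_j^--\partial(\Upsilon_j^+\setminus\{B_j\})$. In the new expression for $z^+$, each new edge lies in one positive and one negative block. An old edge $T$ lies only in blocks of the form $(B_j)_T$. These are parallel, they meet pairwise in $T$, and they contain no other old edge. Since $z^+\geq0$, we can match each negative one with a different positive one.

{\it Round 4.} For each matched pair, with $B$ positive, $B'$ negative and $B\cap B'=T$, take joint trades as in Lemma \ref{trade}. Replace $\partial B-\partial B'$ by
$$\partial(\Upsilon^-\setminus\{B_T\})+\partial(\Upsilon'^+\setminus\{B'\})-\partial(\Upsilon^+\setminus\{B\})-\partial(\Upsilon'^-\setminus\{B_T\}).$$
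The negative blocks here form a packing, since the two trades share only the edges of $B_T$. Apart from new edges, they cover just the edges of $B'$ other than $T$, and these lie in no other remaining negative block.

So the negative blocks in the final expression for $z^+$ form a packing $\cN_z$, all of whose edges were created for $z$ in Rounds 3 and 4. Moreover $z^++\partial\cN_z$ is a sum of edge sets of blocks. All the $N_e$ and all the $\cN_z$ together form a packing. Its edge set $A$ is $\tO(v^{-\gamma})$-bounded and disjoint from $R$. Finally,
$$A+\Lambda=\sum_{z\in\mathcal Z_\Lambda}(z^++\partial\cN_z)+\sum_{z\notin\mathcal Z_\Lambda}\partial\cN_z+\sum_e\partial N_e,$$
where the last sum is over those $e$ which are negative in no member of $\mathcal Z_\Lambda$. The right side is a sum of edge sets of blocks and the left side is a graph, so these blocks form a packing.
\end{proof}

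\section{The main result}

It remains to cover the edges outside $A\cup R$. We first do so fractionally; this plays the role of the boosting lemma of \cite{GKLO}.

\begin{lem}\label{fractional}
Let $H$ be a graph whose complement is $o(1)$-bounded. There are weights $w(B)\geq0$ on the blocks with $\partial B\subset H$ such that the total weight through each edge of $H$ is $1$, and the total weight through each $(t+1)$-set is $O(1/v)$.
\end{lem}
\begin{proof}
We use the blocks with $\partial B\subset H$, and if $r=2$ only those having at most $t$ points on each line. Let $n(S)$ be the number of them containing $S$, and put $D_j=v^{k-j}/(|G|\,(k-j)!)$. We claim that
\begin{equation}\label{counts}
n(S)\leq(1+o(1))D_{|S|}\quad(t\leq|S|\leq2t),\qquad n(T)\geq(1-k^2/L_0-o(1))D_t\quad(T\in H).
\end{equation}
For the first bound, fix the lines of the $k-|S|$ missing points. Any $k-|S|-1$ of these lines span $G$, because $k-|S|-1\geq(r-1)t+1$. So the zero-sum completions form an affine space of dimension $k-|S|-r$ on which no coordinate is constant. If two coordinates are the same function, no block arises; otherwise (V1) applies. For the second bound use (V1) again, counting when $r=2$ only the completions on distinct lines which miss $T$. The other edges of such a random completion are attached to $T$, so it has an edge outside $H$ with probability $o(1)$.

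Consider the symmetric real functions $g$ on $V^t$, with the maximum norm. Let $E_i$ be the operator averaging over the $i$-th coordinate, and put
$$\cM_0=\sum_{J\subset\{1,\dots,t\}}\binom{k-t}{|J|}\prod_{i\in J}E_i.$$
The $2^t$ operators $\prod_{i\in J}E_i\prod_{i\notin J}(1-E_i)$ are orthogonal idempotents of norm at most $2^t$ and with sum $1$. The operator $\cM_0$ is a combination of them with all coefficients at least $1$. So $\|\cM_0^{-1}\|\leq4^t$. Also $\cM_0\mathbf 1=\tau\mathbf 1$.

Define $\cM g(T)=D_t^{-1}\sum_{T'}n(T\cup T')g(T')$ at the tuples which form an edge $T\in H$, the sum being over all edges $T'$. At all other tuples put $\cM g=\cM_0g$. By (\ref{counts}), in the row of $T\in H$ each entry of $\cM$ is at most $1+o(1)$ times that of $\cM_0$, while the row sum is $\tau n(T)/D_t$. Hence $\|\cM-\cM_0\|\leq\tau k^2/L_0+o(1)$. Since $L_0$ is large, $\cM$ is invertible and $g=\cM^{-1}\mathbf 1$ takes its values between $1/(2\tau)$ and $2/\tau$.

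Take $w(B)=D_t^{-1}\sum_{T'\in\partial B}g(T')$. The weight through $T\in H$ is $\cM g(T)=1$, and the weight through a $(t+1)$-set is $O(D_{t+1}/D_t)=O(1/v)$.
\end{proof}

The last ingredient is the following special case of a theorem of Ehard, Glock and Joos.

\begin{thm}\label{nibble}{\rm\cite[Theorem 1.2]{EGJ}}
Let $\tau\geq2$, let $\epsilon=1/(100\tau^2)$, and let $\Delta$ be large enough. Let $\mathcal H$ be a $\tau$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\epsilon^2})$ hyperedges. Suppose that we are given at most $\exp(\Delta^{\epsilon^2})$ non-negative weight functions $\omega$ on its hyperedges, each with total weight $\omega(\mathcal H)\geq\Delta^{3/2}\max\omega$. Then $\mathcal H$ has a matching $\mathcal P$ with $\omega(\mathcal P)=(1\pm\Delta^{-\epsilon})\,\omega(\mathcal H)/\Delta$ for each of them.
\end{thm}

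\noindent{\bf Proof of Theorems \ref{main} and \ref{fixedp}.}
Necessity is Corollary \ref{onlyif}. For sufficiency we find a packing of zero-sum blocks with empty leave on the set $V$ of Proposition \ref{pointset}. Put $\beta=1/(300\tau^2)$ and $\rho=\beta/(2\tau)$.

A {\it random completion} of an edge $T$ is obtained by putting $k-t$ new points on random lines, uniformly subject to zero total sum, and realizing them. Its edges other than $T$ are attached to $T$. Let $R$ contain each edge independently with probability $v^{-\rho}/2$, and put $\zeta=\frac12(v^{-\rho}/2)^{\tau-1}$. The probability that a random completion of $T$ has all its other edges in $R$ is a function of $R$ with mean $2\zeta$. An edge $T'\neq T$ affects it by $O(v^{-|T'\setminus T|})$, and the squares of these numbers add up to $O(1/v)$. By the inequalities of McDiarmid and Chernoff we can fix a $v^{-\rho}$-bounded $R$ for which this probability is at least $\zeta$ for all $T$.

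Take $A$ from Proposition \ref{absorber}, let $H$ be the complement of $A\cup R$, and take $w$ from Lemma \ref{fractional}. Form a hypergraph with vertex set $H$ by keeping each $\partial B$ independently with probability $\sqrt v\,w(B)$. With high probability its degrees are $(1\pm v^{-1/5})\sqrt v$ and its codegrees are $\tO(1)$. Apply Theorem \ref{nibble} with $\Delta=(1+v^{-1/5})\sqrt v$ and, for each pencil $\Pi$, the weight function $|\partial B\cap\Pi|$. The condition on the total weight holds since $|\Pi\cap H|\geq\delta q/2$ and $q\geq\sqrt v$. We get a packing inside $H$ whose uncovered edges in $H$ form a $v^{-\beta}$-bounded graph.

For each of these uncovered edges consider the task given by a random completion, an outcome being allowed if all its other edges lie in $R$. Since $v^{-\beta}=o(\zeta^2)$, Lemma \ref{greedy} extends our packing to a packing $\mathcal P$ which covers $H$ and a part of $R$. The rest $\Lambda$ of $R$ is the leave of the union of $\mathcal P$ and the packing with edge set $A$. So $A\cup\Lambda$ is the edge set of a packing. Together with $\mathcal P$ it forms an $S(t,k,v)$ on $V$ all of whose blocks are zero-sum. The group $G$ is an elementary abelian $p$-group, and $V=G$ in case (c).\hfill$\Box$

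\section{Open questions}

The analogue of Corollary \ref{t=2} is false for $k=3$. For $k=6,7$ we have proved it only outside a set of orders of density zero, and for $k=4,5$ our method says nothing.
\begin{itemize}
\item[(Q1)] For which $k\in\{4,5,6,7\}$ does an additive $S(2,k,v)$ exist for all large admissible $v$?
\end{itemize}
Theorems \ref{fixedp} and \ref{smallk} suggest two further questions.
\begin{itemize}
\item[(Q2)] Is Theorem \ref{fixedp} true for $k=2t$ and $k=2t+1$?
\item[(Q3)] For which pairs with $k<2t$, besides $(t,k)=(2,3)$ and $(3,4)$, are there infinitely many additive $S(t,k,v)$?
\end{itemize}
Finally, our results do not address the problem, posed in \cite{BN}, of finding small examples.
\begin{itemize}
\item[(P)] Find a reasonable bound for the order beyond which Corollary \ref{t=2} holds.
\end{itemize}

\end{document}
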